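\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\X}{\mathcal X}
\newcommand{\e}{{\rm e}}
\renewcommand{\d}{{\rm d}}
\newcommand{\eps}{\epsilon}
\newcommand{\av}{\overline\Phi}
\newcommand{\nn}[1]{|||#1|||}
\newcommand{\kb}[2]{|#1\rangle\langle#2|}

\begin{document}
\title{Exponential Loss of Memory for Products of Random Operators:\\
Nonlinear Filters and Repeated Interaction Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Phi_{y_n}\cdots\Phi_{y_1}$ be a product of positive operators, acting on measures or on density matrices, and indexed by the outcomes of $n$ successive observations. Independent factors are a special case. Suppose that the averaged dynamics satisfies a Foster--Lyapunov drift condition. We show that if the product loses memory at all, uniformly on states of bounded energy, then it has rank one up to an exponentially small remainder. For a confined quantum system, of finite or infinite dimension, this happens exactly when there is no pair of states which the observations can neither distinguish nor merge.

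We give three applications. The nonlinear filter of every geometrically ergodic signal, observed through any positive density, is exponentially stable. The block estimates of the entropy of every finite hidden Markov process converge exponentially. The one-atom maser with random interaction times and temperatures forgets its initial state exponentially fast, whatever the quality of the atom detector.
\end{abstract}

\section{Introduction}

This paper concerns long products of random operators which give the state of a classical or quantum system, conditioned on a stream of data. The data may be the parameters of probes hitting the system, the results of measurements, or both. The factors therefore need not be independent, and the dimension need not be finite. We make two assumptions. One is that the dynamics, averaged over the data, is confining. The other is that the product forgets its initial state, at a speed about which nothing is known. Our main result, Theorem \ref{thm1}, says that this speed is then exponential. Theorems \ref{thm2} and \ref{thm3} decide when a quantum system loses memory, and describe the fluctuations of its state. The applications are Theorems \ref{thmfilter}, \ref{thmentropy} and \ref{thmmaser}.

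Our starting point is the work of Bruneau, Joye and Merkli \cite{BJM}. They split a bounded product of iid matrices into a fluctuating part of rank one and an exponentially small part, and they asked about the fluctuations of the first. Their motivating example, the one-atom maser with random parameters, is infinite-dimensional and lies outside their theorems.

\subsection{General Results}

Let $\X$ be one of the following real Banach spaces.
\begin{itemize}
\item[(C)] The finite signed measures on a Polish space $E$, with the total variation norm. We write $\tr X$ for the total mass of $X$.
\item[(Q)] The self-adjoint trace class operators on a separable Hilbert space $\mathcal H$, with the trace norm.
\end{itemize}
A {\it state} is a positive element of trace one. It has norm one.

Let $Y$ be a Polish space of outcomes, with a $\sigma$-finite measure $\mu$. An {\it instrument} is a family $(\Phi_y)_{y\in Y}$ of positive linear maps whose average $\av=\int\Phi_y\,\d\mu(y)$ preserves the trace. In case (C), $\Phi_y$ is given by a jointly measurable kernel. In case (Q), $\Phi_yX=\sum_iK_{y,i}XK_{y,i}^*$, with bounded operators $K_{y,i}$ depending measurably on $y$. For each $X$ we have $\Phi_yX\in\X$ for almost every $y$, and this is all we shall use.

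For a word $w=(y_1,\ldots,y_n)$ put $\Phi_w=\Phi_{y_n}\cdots\Phi_{y_1}$ and $\d w=\d\mu^{\otimes n}(w)$. By positivity,
\begin{equation}\label{contr}
\int_{Y^n}\|\Phi_wX\|\,\d w\le\|X\|.
\end{equation}
An initial state $\rho$ determines the law $\P_\rho$ of the outcomes and the conditional states $\rho_n$:
$$
\P_\rho\big((y_1,\ldots,y_n)\in\d w\big)=\tr(\Phi_w\rho)\,\d w,\qquad \rho_n=\frac{\Phi_w\rho}{\tr(\Phi_w\rho)}.
$$
When the denominator vanishes, $\rho_n$ is an arbitrary fixed state. Under $\P_\rho$ the sequence $(\rho_n)$ is a Markov chain, and $\E_\rho[\rho_n]=\av^n\rho$. If $\mu$ is a probability and each $\Phi_y$ preserves the trace, the factors are iid.

An {\it energy} is a finite measurable function $V\ge1$ in case (C), and a self-adjoint operator $V\ge1$ in case (Q). We write $V(\rho)$ for its expectation in $\rho\geq 0$. Consider the following two conditions.
\begin{itemize}
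\item[{\bf (D)}] There are $\gamma\in(0,1)$ and $K\ge1$ such that $V(\av^n\rho)\le K(\gamma^nV(\rho)+1)$ for all states $\rho$ and all $n\ge0$.
\item[{\bf (W)}] For every $\eps>0$ there are an $n$ and a measurable map $u$ from $Y^n$ to the states, such that $\E_\rho\|\rho_n-u(y_1,\ldots,y_n)\|\le\eps V(\rho)$ for all states $\rho$.
\end{itemize}
Condition (D) follows from the usual one-step drift inequality $V(\av\rho)\le\gamma V(\rho)+{\rm const}$.

\begin{thm}[Exponential loss of memory]\label{thm1}
Suppose that {\rm (D)} and {\rm (W)} hold. Then there are constants $C,\alpha>0$ and states $\theta_n=\theta_n(y_1,\ldots,y_n)$ such that, for all states $\rho$ and all $n$,
\begin{equation}\label{main}
\E_\rho\|\rho_n-\theta_n\|=\int_{Y^n}\big\|\Phi_w\rho-\tr(\Phi_w\rho)\,\theta_n(w)\big\|\,\d w\le C\e^{-\alpha n}V(\rho).
\end{equation}
\end{thm}

\noindent{\it Remarks.} 1. The map $X\mapsto\tr(\Phi_wX)\theta_n(w)$ is the rank one part of the product. One process $\theta_n$ serves for all $\rho$, although the laws $\P_\rho$ may be mutually singular. If $V(\rho)<\infty$, the Borel--Cantelli lemma gives $\limsup\frac1n\log\|\rho_n-\theta_n\|\le-\alpha$, $\P_\rho$-a.s.

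2. Condition (W) is clearly necessary for \eqref{main}. Since two states are at distance at most $2$, it suffices to check it on states of energy at most $2/\eps$.

3. In the iid case, \eqref{main} shows that the increments of the reversed product $\Phi_{y_1}\cdots\Phi_{y_n}\rho$ are exponentially small in mean. For $V(\rho)<\infty$ this product thus converges a.s., to a random state which does not depend on $\rho$. It is the analogue of the vector $\eta_\infty$ of \cite{BJM}.

\medskip
We next identify the obstruction to (W) in case (Q). Two states $\rho,\rho'$ form a {\it dark pair} if, for every $n\ge0$ and almost every $w\in Y^n$,
$$
\tr(\Phi_w\rho)=\tr(\Phi_w\rho')\quad\mbox{and}\quad\Phi_w\rho,\ \Phi_w\rho'\mbox{ have orthogonal supports.}
$$
An {\it invariant law} is a stationary distribution of the chain $(\rho_n)$.

\begin{thm}[Criterion for loss of memory]\label{thm2}
In case {\rm (Q)}, suppose that $\{\av^n\sigma\}_{n\ge0}$ is relatively compact for some faithful state $\sigma$. Then the following are equivalent.
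\begin{itemize}
\item[\rm(a)] There is no dark pair.
\item[\rm(b)] $\E_\rho\|\rho_n-\sigma_n\|\to0$ for every state $\rho$.
\item[\rm(c)] Taking the barycentre is a bijection from the invariant laws onto the invariant states of $\av$.
\end{itemize}
In particular, there is exactly one invariant law if and only if there is no dark pair and $\av$ has exactly one invariant state.
\end{thm}

\begin{thm}[Rates and fluctuations]\label{thm3}
In case {\rm (Q)}, suppose that {\rm (D)} holds and that $V$ has compact resolvent. Then \eqref{main} holds if and only if there is no dark pair.

Suppose that there is none, and that $\av^n\rho$ converges to a state $\rho_*$ independent of $\rho$. Then there is a unique invariant law $m$, and there are $C,\alpha>0$ such that
\begin{equation}\label{wass}
\big|\E_\rho f(\rho_n)-m(f)\big|\le C\e^{-\alpha n}V(\rho)
\end{equation}
for all $1$-Lipschitz functions $f$ on the states. If $V(\rho)<\infty$, then $n^{-1/2}\sum_{t=1}^n(f(\rho_t)-m(f))$ converges in law under $\P_\rho$ to a centred, possibly degenerate, Gaussian which does not depend on $\rho$.
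\end{thm}

\noindent{\it Remarks.} 4. The hypothesis of Theorem \ref{thm2} holds as soon as $\av$ has a faithful invariant state. In finite dimension it always holds, and so does (D) with $V=1$.

5. If each $\Phi_y$ has a single Kraus operator, pure states stay pure. Applying \eqref{main} to $\rho$ and to its eigenvectors then shows that $\rho_n$ approaches the pure states exponentially fast.

6. For iid channels in finite dimension, the hypothesis of \cite{BJM} excludes dark pairs. Indeed, it provides a channel in the support of the law whose powers tend to zero on traceless operators. By continuity, these powers would preserve the norm of the difference of a dark pair.

\subsection{Hidden Markov chains}

Let $(x_n)$ be a Markov chain on $E$ with kernel $P$. Given the chain, let the observations $y_n$ be independent, with laws $g(x_n,y)\,\d\mu(y)$, where $g$ is measurable. This is the instrument $\Phi_y\rho=g(\cdot,y)\,\rho P$ of type (C). The state $\rho_n$ is the {\it nonlinear filter}, that is, the law of $x_n$ given $y_1,\ldots,y_n$ when $x_0$ has law $\rho$. The stability problem asks how fast a filter started from a wrong initial law corrects itself.

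Put $\|X\|_V=\int V\,\d|X|$. We assume that the signal is geometrically ergodic, in the standard $V$-uniform form \cite[Chapter 16]{MT}: there are an invariant law $\pi$ with $V(\pi)<\infty$, and constants $C_0$ and $\gamma<1$, such that
\begin{equation}\label{geo}
\|\rho P^n-\pi\|_V\le C_0\gamma^nV(\rho)\qquad\mbox{for all states }\rho.
\end{equation}

\begin{thm}[Exponential stability of the filter]\label{thmfilter}
Suppose that \eqref{geo} holds and that $g>0$. Then \eqref{main} holds. Moreover, there are $C,\alpha>0$ such that, for all initial laws $\rho,\rho'$ of finite energy,
\begin{itemize}
\item[\rm(i)] $\limsup_n\frac1n\log\|\rho_n-\rho'_n\|\le-\alpha$, $\P_\rho$-a.s.;
\item[\rm(ii)] $\E_\rho\|\rho_n-\rho'_n\|\le CL\,\e^{-\alpha n}V(\rho')$ if $\rho\le L\rho'$;
\item[\rm(iii)] $\E_\rho\|\rho_{k+n}-\pi_n(y_{k+1},\ldots,y_{k+n})\|\le C\e^{-\alpha n}V(\rho)$ for all $k\ge n$.
\end{itemize}
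\end{thm}

\noindent{\it Remarks.} 7. Nothing is assumed about continuity, bounds or tails of $g$, or about densities of $P$. Part (iii) says that a filter which keeps only the last $n$ observations is exponentially close to optimal, uniformly in time.

8. Neither hypothesis can simply be dropped. If $g$ does not depend on $x$, the filter is $\rho P^n$. If $g$ may vanish, stability can fail on a finite space \cite{Ka}.

9. The rate $\alpha$ is not explicit, since it depends on a time $n$ provided by (W). Also, the observations must be generated by the model; only the initial law may be wrong.

\medskip
In finite dimension, predictions converge exponentially even when dark pairs exist.

\begin{thm}[Convergence of the entropy]\label{thmentropy}
Let $Y$ be finite, and let $E$ be finite or $\dim\mathcal H<\infty$. Take any instrument and any invariant state $\rho_*$ of $\av$, and let $h$ be the entropy rate of the stationary process $\P_{\rho_*}$. Then there are $C,\alpha>0$ such that
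$$
0\le H(y_{n+1}\,|\,y_1,\ldots,y_n)-h\le C\e^{-\alpha n}.
$$
\end{thm}

\subsection{Random repeated interactions and the one-atom maser}

A quantum system with Hilbert space $\mathcal H$ meets a sequence of independent probes. A probe has a random parameter $\omega$ of law ${\rm p}$, arrives in a state $\varrho_\omega$, and interacts with the system through a unitary $U_\omega$. It is then measured by a POVM $(E_r)$. With $y=(\omega,r)$, and with $\mu$ the product of ${\rm p}$ and the counting measure, this gives the instrument
\begin{equation}\label{ri}
\Phi_{(\omega,r)}\rho={\rm Tr}_{\rm probe}\big[(1\otimes E_r)\,U_\omega(\rho\otimes\varrho_\omega)U_\omega^*\big].
\end{equation}
The trivial POVM gives the random repeated interaction dynamics of \cite{BJM}.

In the one-atom maser, the system is a cavity mode with photon number $N=a^*a$. The probes are two-level atoms, with levels $0,1$ and lowering operator $b$. The interaction is $U=\e^{-{\rm i}\tau H}$, with the Jaynes--Cummings Hamiltonian
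$$
H=\omega_{\rm c}\,a^*a+\omega_{\rm a}\,b^*b+\tfrac\lambda2(a^*b+ab^*),\qquad\lambda\ne0.
$$
The random parameter is $(\tau,p)$. Here $\tau$ is the interaction time, and the incoming atom is in the thermal state ${\rm diag}(1-p,p)$. An atom leaving in level $j$ produces a reading $r$, in a finite set, with probability $q(r|j)$. The detector $q$ is arbitrary: it may be perfect, noisy or absent.

\begin{thm}[Random one-atom maser]\label{thmmaser}
Suppose that the law of $\tau$ given $p$ is absolutely continuous, and that $\bar p=\E[p]<1/2$. Let $V=z^N$, where $z>1$ and $z\bar p<1-\bar p$. Then, for every detector, {\rm (D)} holds, there is no dark pair, and $\av^n\rho$ converges to a state independent of $\rho$. Hence \eqref{main}, \eqref{wass} and the central limit theorem of Theorem \ref{thm3} all hold.
\end{thm}

\noindent{\it Remark.} 10. Population inversion, $p>1/2$, is allowed for some of the atoms. If $\bar p>1/2$, the averaged photon number is a transient chain (see \eqref{rates}), and there is no invariant state.

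\subsection{Related works}

\qquad{\it Nonlinear filters.} Exponential stability is known on finite spaces and for kernels with two-sided bounds \cite{AZ,BCL,DG}. On non-compact spaces it has been proved under local Doeblin conditions, combined with further conditions on the recurrence of the signal and on the observations \cite{KV,DFMP}. The results of \cite{DFMP} also allow observations not generated by the model, which ours do not. Following Kunita \cite{Ku}, van Handel \cite{vH} proved stability assuming only that the signal is ergodic and that $g>0$. His method gives no rate. Theorem \ref{thmfilter} uses his result and supplies the rate. We know of no earlier rate under \eqref{geo} and $g>0$ alone. Exponential convergence of entropy estimates was proved by Birch \cite{Bi} under positivity, and by Travers \cite{Tr} under a path-merging condition. Theorem \ref{thmentropy} needs no condition.

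{\it Quantum trajectories.} For perfect measurements in finite dimension, Maassen and K\"ummerer \cite{MK} characterized purification by the absence of dark subspaces. Benoist, Fraas, Pautrat and Pellegrini \cite{BFPP} then proved uniqueness of the invariant law and exponential convergence. For imperfect measurements in finite dimension, Amini, Benoist, Bompais and Pellegrini \cite{ABBP} gave a criterion for stability and deduced uniqueness. In infinite dimension the criterion of \cite{MK} can fail, although it survives for certain models \cite{GV}. The classical counterpart of Theorem \ref{thm2} is the solution of Blackwell's problem by Chigansky and van Handel \cite{CvH}.

{\it Repeated interaction systems.} The results of \cite{BJM} have been extended to stationary sequences of channels in finite dimension \cite{MS,Pa}. Notions of memory loss on von Neumann algebras are compared in \cite{SB}. For the maser with fixed parameters, relaxation was proved in \cite{BP,Br}, and it can be arbitrarily slow \cite{Br}. The perfectly monitored maser with fixed parameters is treated in \cite{BBP}. For random interaction times, convergence in the ergodic mean is described in \cite{BJM2}.

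{\it Methods.} The idea of averaging the square root of an area comes from \cite{BFPP}, where the operator norm of a second exterior power is used. Here $\Phi_w$ need not even be bounded, so we work with pairs of vectors. The main additional steps are the energy cut-off of Lemma \ref{cut} and the passage from pairs to a single process $\theta_n$ in Section \ref{secrank}. The compactness argument for Theorem \ref{thm2} is in the spirit of \cite{MK}, and the step from stability to uniqueness goes back to \cite{Ku}.

\subsection{Organization of this paper}

Section \ref{sec2} shows, in an abstract setting, that one good rank one approximation forces exponentially good ones. Theorems \ref{thm1}--\ref{thm3} are proved in Section \ref{sec3}. Section \ref{sec4} treats hidden Markov chains, and Section \ref{sec5} treats the maser.

\section{Products close to rank one}\label{sec2}

In this section $\X$ is any real vector space, with a convex cone $\X_+$, a linear form $\tr$, and two seminorms $\|\cdot\|\le\nn{\cdot}$. We assume that $|\tr X|\le\|X\|$, and that $\tr X=\|X\|$ on $\X_+$. States are the elements of $\X_+$ of trace one, and we assume that there is at least one. The maps $\Phi_y$ are linear, preserve $\X_+$ and satisfy \eqref{contr}. Finally, for some $M\ge1$ and all $n$,
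\begin{equation}\label{pb}
\int_{Y^n}\nn{\Phi_wX}\,\d w\le M\nn X.
\end{equation}
All functions of $w$ are assumed measurable. This will be clear in the applications, since the infimum in \eqref{area} can be taken over the rationals.

\begin{prop}\label{key}
Let $\eps=1/(32M)$. Suppose that for some $n_0$ and for $w\in Y^{n_0}$ there are vectors $v(w)\in\X_+$ and linear forms $\ell_w$ such that $D_wX:=\Phi_wX-\ell_w(X)v(w)$ satisfies
\begin{equation}\label{block}
\int_{Y^{n_0}}\nn{D_wX}\,\d w\le\eps\nn X\qquad\mbox{for all }X.
\end{equation}
Then there are states $\theta_n(w)$, $w\in Y^n$, and a constant $C$ depending only on $M$, such that
$$
\int_{Y^n}\big\|\Phi_wX-\tr(\Phi_wX)\,\theta_n(w)\big\|\,\d w\le C\e^{-n/(4n_0)}\nn X\qquad\mbox{for all }X.
$$
\end{prop}

\subsection{Contraction of areas}

Define the area spanned by $x,x'\in\X$ as
\begin{equation}\label{area}
A(x,x')=\nn x\,\inf_{t\in\mathbb R}\nn{x'-tx}.
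\end{equation}

\begin{lem}\label{l1}
If $x=cv+d$ and $x'=c'v+d'$ with $c,c'\in\mathbb R$, then
$$
A(x,x')\le2\,\nn x\,\nn{d'}+2\,\nn{x'}\,\nn d.
$$
\end{lem}

\begin{proof}
If $2\nn d\ge\nn x$, use $A(x,x')\le\nn x\,\nn{x'}$. Otherwise $\nn{cv}>\nn x/2$. Take $t=c'/c$, so that $x'-tx=d'-td$ and
$$
|t|=\frac{\nn{c'v}}{\nn{cv}}\le\frac{2(\nn{x'}+\nn{d'})}{\nn x}.
$$
Then $A(x,x')\le\nn x\,\nn{d'}+2(\nn{x'}+\nn{d'})\nn d$, and we conclude with $2\nn d\le\nn x$.
\end{proof}

\begin{lem}\label{l2}
Under \eqref{block}, for all $X,X'$ and $k\ge1$,
$$
\int_{Y^{kn_0}}A(\Phi_wX,\Phi_wX')^{1/2}\,\d w\le2^{-k}A(X,X')^{1/2}.
$$
\end{lem}

\begin{proof}
Let $k=1$. By Lemma \ref{l1}, the integrand is at most
$$
\sqrt2\,\big(\nn{\Phi_wX}\,\nn{D_wX'}\big)^{1/2}+\sqrt2\,\big(\nn{\Phi_wX'}\,\nn{D_wX}\big)^{1/2}.
$$
By the Cauchy--Schwarz inequality, \eqref{pb} and \eqref{block}, the integral is at most
$$
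2\sqrt{2M\eps}\,\big(\nn X\,\nn{X'}\big)^{1/2}=\tfrac12\big(\nn X\,\nn{X'}\big)^{1/2}.
$$
The integral does not change if $X'$ is replaced by $X'-tX$. Taking the infimum over $t$ proves the case $k=1$. For general $k$, integrate over one block at a time, beginning with the last.
\end{proof}

\begin{lem}\label{l3}
Let $x'$ and $x-x'$ belong to $\X_+$. Put $\hat x=x/\tr x$, or let $\hat x$ be any state if $\tr x=0$. Then $\|x'-(\tr x')\hat x\|\le2A(x,x')^{1/2}$.
\end{lem}

\begin{proof}
The left side is at most $2\tr x'\le2\|x\|$. If $\tr x>0$, it is unchanged when $x'$ is replaced by $x'-tx$, so it is also at most $2\inf_t\|x'-tx\|$. Take the geometric mean of the two bounds.
\end{proof}

\subsection{Proof of Proposition \ref{key}}\label{secrank}

First let $n=2kn_0$ with $k\ge1$. Write $w=w'w''$, with two halves of equal length, and cut $w'$ into blocks $w_1,\ldots,w_k$ of length $n_0$. Telescoping gives
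\begin{equation}\label{tel}
\Phi_{w'}X=D_{w_k}\cdots D_{w_1}X+\sum_{j=1}^kc_jv_j,
\end{equation}
where
$$
c_j=\ell_{w_j}(D_{w_{j-1}}\cdots D_{w_1}X),\qquad v_j=\Phi_{w_k}\cdots\Phi_{w_{j+1}}v(w_j).
$$
The vectors $v_j$ are positive and {\it do not depend on $X$}. Since $c_jv(w_j)=(\Phi_{w_j}-D_{w_j})D_{w_{j-1}}\cdots D_{w_1}X$, the bounds \eqref{pb} and \eqref{block} yield
\begin{equation}\label{sizes}
\int\nn{c_jv_j}\,\d w'\le M(M+1)\eps^{j-1}\nn X,\qquad\int\nn{D_{w_k}\cdots D_{w_1}X}\,\d w'\le\eps^k\nn X.
\end{equation}
So the first half of the word brings every $X$ close to the span of the same $k$ vectors. The second half will align these vectors.

Put $\bar v=\sum_jv_j/\nn{v_j}$, omitting the terms with $\nn{v_j}=0$. Let $\theta_n(w)$ be the normalization of $\Phi_{w''}\bar v$, as in Lemma \ref{l3}. For fixed $w'$, consider the seminorm
$$
\mathcal E(Z)=\int\big\|\Phi_{w''}Z-\tr(\Phi_{w''}Z)\,\theta_n(w)\big\|\,\d w''\le2\|Z\|.
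$$
The vector $Z=v_j/\nn{v_j}$ satisfies $0\le Z\le\bar v$ and $A(\bar v,Z)\le k$. Lemmas \ref{l3} and \ref{l2} therefore give
$$
\mathcal E(v_j)\le2^{1-k}\sqrt k\,\nn{v_j}.
$$
This also holds for the omitted terms. Applying $\mathcal E$ to \eqref{tel} and using \eqref{sizes}, we obtain
$$
\int\mathcal E(\Phi_{w'}X)\,\d w'\le\big(2\eps^k+2^{2-k}\sqrt k\,M(M+1)\big)\nn X\le C\e^{-k/2}\nn X.
$$

Now let $n=2kn_0+i$ with $0\le i<2n_0$. Let $\theta_n$ ignore the first $i$ outcomes. By \eqref{pb} this costs a factor $M$. For $k=0$ the claim is trivial. \qed

\section{Proofs of Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}}\label{sec3}

\subsection{Cutting off high energies}

We return to cases (C) and (Q). In case (C), let $\X_V$ be the space of measures with $\|X\|_V<\infty$. In case (Q), let $\X_V$ consist of the operators $X=V^{-1/2}\tilde XV^{-1/2}$ with $\tilde X\in\X$, and put $\|X\|_V=\|\tilde X\|$.

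In both cases $\|X\|\le\|X\|_V$, and $\|\rho\|_V=V(\rho)$ for $\rho\ge0$. Every $X\in\X_V$ is a difference of positive elements whose energies add up to $\|X\|_V$. Hence (D) implies \eqref{pb} with $\nn\cdot=\|\cdot\|_V$ and $M=2K$. For the same reason, (W) implies
\begin{equation}\label{wlin}
\int_{Y^n}\|\Phi_wX-\tr(\Phi_wX)u(w)\|\,\d w\le\eps\|X\|_V,\qquad X\in\X_V.
\end{equation}

For $R\ge1$ let $\chi=1_{\{V\le R\}}$. Put $\Pi X=\chi X$ in case (C), and $\Pi X=\chi X\chi$ in case (Q). The map $\Pi$ is positive, and $\|\Pi X\|_V\le R\|X\|$.

\begin{lem}\label{cut}
Under {\rm (D)}, for all $X\in\X_V$ and all $k$,
$$
\int_{Y^k}\|\Phi_w(X-\Pi X)\|_V\,\d w\le3K(\gamma^k+1/R)^{1/2}\|X\|_V.
$$
\end{lem}

\begin{proof}
In case (C), the measure $|X-\Pi X|$ has mass at most $\|X\|_V/R$. So (D) gives the bound $K(\gamma^k+1/R)\|X\|_V$, which suffices because $\gamma^k+1/R\le2$.

In case (Q), diagonalizing $\tilde X$ reduces the claim to $X=\kb\psi\psi$, with $\psi$ in the domain of $V^{1/2}$. Put $\xi=(1-\chi)\psi$ and $\zeta=\chi\psi+\xi/2$. For $t>0$ let $\psi_\pm=t\xi\pm\zeta/t$. Then
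$$
X-\Pi X=\kb\xi\zeta+\kb\zeta\xi=\tfrac12\big(\kb{\psi_+}{\psi_+}-\kb{\psi_-}{\psi_-}\big).
$$
Let $Q(\phi)=K(\gamma^k\|V^{1/2}\phi\|^2+\|\phi\|^2)$. By (D) and the parallelogram law, the integral is at most
$$
\tfrac12\big(Q(\psi_+)+Q(\psi_-)\big)=t^2Q(\xi)+t^{-2}Q(\zeta).
$$
Now $Q(\xi)\le K(\gamma^k+1/R)\|X\|_V$ and $Q(\zeta)\le2K\|X\|_V$. Optimizing over $t$ gives the claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

We verify \eqref{block} on $\X_V$. Choose $k$ and $R$ so large that $3KM(\gamma^k+1/R)^{1/2}\le1/(64M)$. Then choose $n$ and $u$ such that \eqref{wlin} holds with $\eps=1/(64M^2R)$.

Let $n_0=n+k$. For $w=w'w''\in Y^n\times Y^k$ put
$$
\ell_w(X)=\tr(\Phi_{w'}X),\qquad v(w)=\Phi_{w''}\Pi u(w').
$$
With $Z=\Phi_{w'}X$ we have
$$
D_wX=\Phi_{w''}(Z-\Pi Z)+\Phi_{w''}\Pi\big(Z-(\tr Z)u(w')\big).
$$
By Lemma \ref{cut} and \eqref{pb}, the integral of the $V$-norm of the first term is at most $\|X\|_V/(64M)$. By \eqref{pb} and \eqref{wlin}, that of the second is at most $MR\eps\|X\|_V=\|X\|_V/(64M)$. Thus \eqref{block} holds, and Proposition \ref{key} gives \eqref{main}. \qed

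\medskip
We note two facts for later use. Under $\P_\rho$, the outcomes $(y_t)_{t>k}$ have law $\P_{\av^k\rho}$, and $\|\P_\rho-\P_{\rho'}\|\le\|\rho-\rho'\|$. Also, applying \eqref{main} to the initial state $\rho_k$ gives, for all $k$,
\begin{equation}\label{window}
\E_\rho\|\rho_{k+n}-\theta_n(y_{k+1},\ldots,y_{k+n})\|\le CM\e^{-\alpha n}V(\rho).
\end{equation}

\subsection{The chain of pairs}

In the rest of this section we are in case (Q), under the hypothesis of Theorem \ref{thm2}.

Let $P_k$ project onto the first $k$ eigenvectors of $\sigma$. A bounded set of positive operators is relatively compact in $\X$ if and only if $\tr((1-P_k)X)\to0$ uniformly on it. The states dominated by a multiple of $\sigma$ are dense, since $P_k\rho P_k\to\rho$. It follows that every orbit $\{\av^n\rho\}$ is relatively compact. Since $\E_\rho[\rho_n]=\av^n\rho$, Markov's inequality shows that the laws of $\rho_n$ under $\P_\rho$ are tight.

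Fix $L\geq1$ and consider the pairs $(s,X)$, where $s$ is a state and $0\le X\le Ls$. They form a Polish space. Under $\P_s$,
$$
(s_n,X_n)=\frac{(\Phi_ws,\Phi_wX)}{\tr(\Phi_ws)}
$$
is a Markov chain on this space, and $\tr X_n$ is a bounded martingale.

\begin{lem}\label{kb}
For any initial pair, the Ces\`aro averages of the laws of $(s_n,X_n)$ have weak limit points. Each limit point is stationary.
\end{lem}

\begin{proof}
The laws are tight, because those of $s_n$ are tight and $X_n\le Ls_n$. Let $f$ be bounded and Lipschitz. Its homogeneous extension $F(s,X)=(\tr s)f\big((s,X)/\tr s\big)$ is Lipschitz on the cone $\{0\le X\le Ls\}$. By \eqref{contr}, the function $\int F(\Phi_ys,\Phi_yX)\,\d\mu(y)$ is Lipschitz too. So the transition operator preserves bounded Lipschitz functions, and the Krylov--Bogolyubov argument applies.
\end{proof}

Call $Z\ne0$ {\it dark} if, for every $n\ge0$,
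\begin{equation}\label{dark}
\tr(\Phi_wZ)=0\ \mbox{ for a.e. }w\in Y^n,\qquad\int_{Y^n}\|\Phi_wZ\|\,\d w=\|Z\|.
\end{equation}
For positive operators, $\|B-B'\|=\tr B+\tr B'$ if and only if $B$ and $B'$ have orthogonal supports. Hence $Z$ is dark if and only if its positive and negative parts $Z_\pm$ are a common multiple of a dark pair.

\subsection{Proof of Theorem \ref{thm2}}

{\it (a) implies (b).} Put
$$
\Delta_n(X)=\int_{Y^n}\|\Phi_wX-\tr(\Phi_wX)\sigma_n(w)\|\,\d w.
$$
These are seminorms bounded by $2\|X\|$. It therefore suffices to show that $\Delta_n(\rho)\to0$ when $\rho\le L\sigma$.

Start the chain of pairs at $(\sigma,\rho)$. Then $\Delta_n(\rho)$ is the expectation of $\|X_n-(\tr X_n)s_n\|$. Let $\nu$ be a limit point from Lemma \ref{kb}, and now run the chain with initial law $\nu$. The bounded martingale $\tr X_n$ has constant second moment, so it is a.s.\ constant in $n$. With $Z=X_0-(\tr X_0)s_0$, this gives
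$$
X_n-(\tr X_n)s_n=\frac{\Phi_wZ}{\tr(\Phi_ws_0)}.
$$
Note that $\Phi_wZ=0$ whenever $\Phi_ws_0=0$. Taking traces, we see that the first condition in \eqref{dark} holds $\nu$-a.s. Taking norms and using stationarity, we get
$$
\int\!\!\int\|\Phi_wZ\|\,\d w\,\d\nu=\int\|Z\|\,\d\nu.
$$
By \eqref{contr}, the second condition in \eqref{dark} holds $\nu$-a.s.\ as well. So $Z$ is $\nu$-a.s.\ either zero or dark. Under (a) it is zero, and hence $\liminf_n\Delta_n(\rho)=0$.

Finally, $\Delta_{n+k}(\rho)\le2\Delta_n(\rho)$. Indeed, for fixed $w\in Y^n$ the maps
$$
X\mapsto\Phi_{w'}X-\tr(\Phi_{w'}X)\,\sigma_{n+k}(ww'),\qquad w'\in Y^k,
$$
annihilate $\sigma_n(w)$, and the integral of their norms over $w'$ is at most $2\|X\|$. This proves (b).

\smallskip
{\it (b) implies (c).} Let $m$ be an invariant law. Its barycentre $\bar\rho$ is an invariant state. For bounded Lipschitz $f$, dominated convergence gives
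$$
m(f)=\int\E_\rho f(\rho_n)\,\d m(\rho)=\E_{\bar\rho}f(\sigma_n)+o(1).
$$
So $\bar\rho$ determines $m$. Conversely, Lemma \ref{kb}, started at an invariant state, produces an invariant law with that barycentre.

\smallskip
{\it (c) implies (a).} Let $\rho,\rho'$ be a dark pair. Start the chain of pairs at $s=(\rho+\rho')/2$, $X=\rho$. It stays in the closed set where $X$ and $X'=2s-X$ are states with orthogonal supports. Let $\nu$ be a stationary limit point; it is carried by this set.

Since $\tr X_1=1$ a.s., we have $\tr\Phi_yX=\tr\Phi_yX'=\tr\Phi_ys$ for a.e.\ $y$ and $\nu$-a.e.\ pair. So the laws $m_0,m_1,m_2$ of $s,X,X'$ under $\nu$ are all invariant laws. The laws $m_0$ and $(m_1+m_2)/2$ have the same barycentre. They are different, because
$$
\tr s^2=\tfrac14\big(\tr X^2+\tr X'^2\big)
$$
shows that the mean of $\tr\rho^2$ under the first is half its mean under the second. This contradicts (c).

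The last assertion of the theorem follows, since Lemma \ref{kb} shows that every invariant state is the barycentre of some invariant law. \qed

\subsection{Proof of Theorem \ref{thm3}}

The sets $\{\rho:V(\rho)\le R\}$ of states are compact. By (D), any faithful $\sigma$ of finite energy satisfies the hypothesis of Theorem \ref{thm2}.

If there is no dark pair, the uniformly Lipschitz functions $\Delta_n$ tend to zero pointwise, hence uniformly on these compact sets. By Remark 2, (W) holds with $u=\sigma_n$, and \eqref{main} follows. Conversely, \eqref{main} and the density of $\X_V$ give $\int\|\Phi_wX-\tr(\Phi_wX)\theta_n\|\,\d w\to0$ for all $X\in\X$. This excludes \eqref{dark}.

Now suppose also that $\av^n\rho\to\rho_*$. By lower semicontinuity, $V(\rho_*)<\infty$. The instrument with the single element $\av$ satisfies (W), again by compactness. Theorem \ref{thm1}, applied to it at $\rho$ and at $\rho_*$, gives
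$$
\|\av^k\rho-\rho_*\|\le C\e^{-\alpha k}V(\rho),
$$
after adjusting the constants. Combining this with \eqref{window}, we obtain for $1$-Lipschitz $f$
$$
\big|\E_\rho f(\rho_{k+n})-\E_{\rho_*}f(\theta_n)\big|\le C(\e^{-\alpha n}+\e^{-\alpha k})V(\rho).
$$
By Theorem \ref{thm2} there is a unique invariant law $m$, and $\int V\,\d m=V(\rho_*)$. Integrating the last bound against $m$ shows that it also holds with $m(f)$ in place of $\E_\rho f(\rho_{k+n})$ and $V(\rho_*)$ in place of $V(\rho)$. Taking $|k-n|\le1$ gives \eqref{wass}.

The left side of \eqref{wass} is at most $2$, so it is also at most $C\e^{-\alpha n/2}V(\rho)^{1/2}$. Hence the series $\sum_n(\E_\rho f(\rho_n)-m(f))$ converges in $L^2(m)$, and its sum solves the Poisson equation for $f-m(f)$. The stationary chain is ergodic, because $m$ is unique. The central limit theorem for it therefore follows from Gordin and Lif\v sic \cite{GL}.

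For an initial state $\rho$ of finite energy, fix $k$. By \eqref{window}, replacing $\rho_t$ by $\theta_{t-k}(y_{k+1},\ldots,y_t)$ for all $t>k$ changes $\sum_{t\le n}f(\rho_t)$ by an amount bounded in $L^1$. The same is true for the stationary chain. The laws of $(y_t)_{t>k}$ in the two cases are $\P_{\av^k\rho}$ and $\P_{\rho_*}$, whose distance tends to zero with $k$. Let $n\to\infty$ and then $k\to\infty$. \qed

\medskip
We record a consequence of these proofs for Section \ref{sec5}.

\begin{lem}\label{finite}
Suppose that {\rm (D)} holds and that $V$ has compact resolvent. If there is a dark pair, then there is a dark $Z\in\X_V$.
\end{lem}

\begin{proof}
Take $\sigma$ of finite energy. By Theorem \ref{thm2}, (b) fails for some $\rho\le L\sigma$. The proof that (a) implies (b) then shows that $Z$ is dark with positive $\nu$-probability. By (D) and lower semicontinuity, $V(s_0)<\infty$ holds $\nu$-a.s. Since $0\le X_0\le Ls_0$, we get $Z\in\X_V$.
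\end{proof}

\section{Application to hidden Markov chains}\label{sec4}

\subsection{Proof of Theorem \ref{thmfilter}}

Condition (D) follows from \eqref{geo}. To obtain (W) we use the following theorem of van Handel \cite[Section 5]{vH}: {\it if $\|\delta_xP^n-\pi\|\to0$ for $\pi$-a.e.\ $x$ and $g>0$, then $\E_\rho\|\rho_n-\pi_n\|\to0$ for every $\rho$ such that $\|\rho P^n-\pi\|\to0$.}

Let $\Delta_n(x)\in[0,2]$ be this expectation for $\rho=\delta_x$. By dominated convergence, $\int\Delta_n\,\d\pi\to0$. By the triangle inequality, every finite positive measure $X$ satisfies
$$
\int_{Y^n}\|\Phi_wX-\tr(\Phi_wX)\pi_n(w)\|\,\d w\le\int\Delta_n\,\d X.
$$
Apply this to $X=\Phi_{w'}\rho$ and integrate over $w'\in Y^k$. Since $\int\Phi_{w'}\rho\,\d w'=\rho P^k$, we get
$$
\E_\rho\|\rho_{k+n}-\pi_n(y_{k+1},\ldots,y_{k+n})\|\le\int\Delta_n\,\d(\rho P^k)\le\int\Delta_n\,\d\pi+2C_0\gamma^kV(\rho).
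$$
This proves (W), and Theorem \ref{thm1} gives \eqref{main}.

For (ii), note that $\P_\rho\le L\P_{\rho'}$ and $V(\rho)\le LV(\rho')$, and apply \eqref{main} to both states. For (iii), combine \eqref{window} with
$$
\E_{\rho P^k}\|\theta_n-\pi_n\|\le\E_\pi\|\theta_n-\pi_n\|+2\|\rho P^k-\pi\|.
$$

Part (i) follows from Remark 1, once we know that $\P_\rho\ll\P_{\rho'}$. This is known \cite{vH}, and we recall the short argument. Let $\P_{\rho'}(B)=0$, and let $B_w$ be the section of $B$ at $w\in Y^k$. Because $g>0$, the measure $\Phi_w\rho'$ is equivalent to $\rho'P^k$, and $\Phi_w\rho$ is equivalent to $\rho P^k$. So for a.e.\ $w$ we have $\P_{\delta_x}(B_w)=0$ for $\rho'P^k$-a.e.\ $x$. Choose a $\rho'P^k$-null set $S$ outside which $\rho P^k\ll\rho'P^k$. Then
$$
\P_\rho(B)\le\int(\Phi_w\rho)(S)\,\d w=\rho P^k(S)\le\|\rho P^k-\rho'P^k\|,
$$
which tends to zero as $k\to\infty$. \qed

\subsection{Proof of Theorem \ref{thmentropy}}

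We may take $\mu$ to be the counting measure. Extend $\rho\mapsto\P_\rho$ linearly to $\X$, and let $\|X\|_o$ be the total variation of $\P_X$. Then $\sum_y\|\Phi_yX\|_o=\|X\|_o$. We are thus in the setting of Section \ref{sec2}, with both seminorms equal to $\|\cdot\|_o$ and $M=1$.

Let $\sigma$ be the uniform, or maximally mixed, state. Each $\P_X$ has a bounded density $L$ with respect to $\P_\sigma$. If $L_n$ is its conditional expectation given $y_1,\ldots,y_n$, then
$$
\sum_{w\in Y^n}\|\Phi_wX-\tr(\Phi_wX)\sigma_n(w)\|_o=\E_\sigma|L-L_n|\longrightarrow0.
$$
This is the merging argument of Blackwell and Dubins \cite{BD}. The left side is a seminorm bounded by $2\|X\|_o$. Since $\X$ is finite-dimensional, the convergence is uniform on $\{\|X\|_o\le1\}$. So \eqref{block} holds, and Proposition \ref{key} gives $\E_\rho\|\rho_n-\theta_n\|_o\le C\e^{-\alpha n}$ for all states $\rho$.

Let $\eta(\rho)$ be the entropy of the first outcome under $\P_\rho$. On a finite alphabet, $|\eta(\rho)-\eta(\rho')|\le C\|\rho-\rho'\|_o^{1/2}$. Start the chain at $\rho_*$. Then $H(y_{k+n+1}|y_1,\ldots,y_{k+n})=\E\,\eta(\rho_{k+n})$. As in \eqref{window}, and by stationarity, this differs from $\E_{\rho_*}\eta(\theta_n)$ by at most $C\e^{-\alpha n/2}$, uniformly in $k\ge0$. Compare $k=0$ with the limit $k\to\infty$, which is $h$. The lower bound holds because these conditional entropies decrease to $h$. \qed

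\section{The random one-atom maser}\label{sec5}

\subsection{Description of the model}

Let $|n,j\rangle$ be the vector with $n$ photons and the atom in level $j$. The Hamiltonian $H$ preserves the line spanned by $|0,0\rangle$, and the planes spanned by $|n,0\rangle$ and $|n-1,1\rangle$ for $n\ge1$. In the $n$-th plane, the probability of a transition in time $\tau$ is
$$
S_n(\tau)=\frac{\lambda^2n}{2\Omega_n^2}\,(1-\cos\Omega_n\tau),\qquad\Omega_n=\sqrt{(\omega_{\rm c}-\omega_{\rm a})^2+\lambda^2n}.
$$
We set $S_0=0$. With $p_1=p$ and $p_0=1-p$, the Kraus operators of \eqref{ri} are
$$
K_{jk}=\sqrt{q(r|j)\,p_k}\;\langle j|U|k\rangle,\qquad j,k\in\{0,1\}.
$$
The operator $K_{jk}$ changes the photon number by $k-j$.

If the reading is ignored, the diagonal of the cavity state evolves as a birth and death chain. It jumps from $n$ to $n+1$ with probability $pS_{n+1}$, and to $n-1$ with probability $(1-p)S_n$. Given $n$ photons, the atom leaves excited with probability
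$$
F(n)=p(1-S_{n+1})+(1-p)S_n.
$$

\subsection{The drift condition}

By the Riemann--Lebesgue lemma, as $n\to\infty$,
\begin{equation}\label{rates}
u_n:=\E[pS_{n+1}]\to\frac{\bar p}2,\qquad d_n:=\E[(1-p)S_n]\to\frac{1-\bar p}2.
\end{equation}
For every state $\rho$,
$$
V(\av\rho)=\sum_n\rho_{nn}\,z^n\big[1+(z-1)u_n-(1-z^{-1})d_n\big].
$$
The bracket tends to $1+\frac{z-1}{2z}(z\bar p-(1-\bar p))<1$. This gives the one-step drift inequality, hence (D). The operator $V=z^N$ has compact resolvent.

\subsection{Proof of Theorem \ref{thmmaser}}

\begin{lem}\label{freq}
Let $|c_n|\le Cz^{-n}$ and $\sum_nc_n=0$. If $\sum_nc_nF(n)=0$ for almost every $(\tau,p)$, then $c_n=0$ for all $n$.
\end{lem}

\begin{proof}
Since $\bar p<1/2$ and $\tau$ has a conditional density, there is a value $p<1$ for which
$$
\sum_{n\ge1}\big((1-p)c_n-p\,c_{n-1}\big)S_n(\tau)=0
$$
on a set of $\tau$ of positive Lebesgue measure. As $\Omega_n=O(\sqrt n)$, the series is an entire function of $\tau$. So it vanishes identically.

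The frequencies $\Omega_n$, $n\ge1$, are positive and distinct. Averaging against $\cos\Omega_n\tau$ over long intervals gives $(1-p)c_n=p\,c_{n-1}$. Thus $c_n=c_0(p/(1-p))^n$, and $\sum c_n=0$ forces $c_0=0$.
\end{proof}

Suppose that there is a dark pair. By Lemma \ref{finite} there is a dark $Z\in\X_V$. We first show that every such $Z$ satisfies
\begin{equation}\label{disj}
(Z_+)_{nn}\,(Z_-)_{nn}=0\qquad\mbox{for all }n.
\end{equation}

Let $\phi,\phi'$ be eigenvectors of $Z$, with a positive and a negative eigenvalue respectively. They lie in the range of $Z$, hence in the domain of $V^{1/2}$. So $c_n=\bar\phi_n\phi'_n$ is $O(z^{-n})$, and $\sum c_n=0$. For a.e.\ $y$ the supports of $\Phi_yZ_\pm$ are orthogonal, which gives $\langle K_{1k}\phi,K_{1k}\phi'\rangle=0$. Summing over $k$ and $r$ yields $\sum c_nF(n)=0$. By Lemma \ref{freq}, all $c_n$ vanish. This proves \eqref{disj}.

There are now two cases.

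\smallskip
{\it The detector is informative:} $q(r|0)\ne q(r|1)$ for some $r$. We have $\tr Z=0$ and
$$
0=\tr(\Phi_yZ)=q(r|0)\tr Z+\big(q(r|1)-q(r|0)\big)\sum_nZ_{nn}F(n).
$$
Lemma \ref{freq} gives $Z_{nn}=0$ for all $n$. Together with \eqref{disj}, this shows that $Z_\pm$ have zero diagonal. So $Z=0$, a contradiction.

\smallskip
{\it The detector is not informative.} We may then assume that there is no detector, so that each $\Phi_y$ is a channel. By \eqref{contr} and \eqref{dark}, for a.e.\ $w$ the operator $\Phi_wZ$ is again dark. It belongs to $\X_V$, and its positive and negative parts are $\Phi_wZ_\pm$.

Choose $n_\pm$ with $(Z_\pm)_{n_\pm n_\pm}>0$, and take words of length $\max(n_+,n_-)$. With positive probability, every letter has $p<1$. Almost surely, every letter has $S_n(\tau)>0$ for all $n\ge1$. For such a word, the birth and death chain can descend from $n_+$ to $0$ and stay there, and likewise from $n_-$. So $(\Phi_wZ_+)_{00}$ and $(\Phi_wZ_-)_{00}$ are both positive. This contradicts \eqref{disj} for $\Phi_wZ$.

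\smallskip
Hence there is no dark pair, for any detector. Finally, suppose that $Z$ is dark for the one-element instrument $\av$. For the model without detector we then have
$$
\|Z\|=\|\av^nZ\|\le\int\|\Phi_wZ\|\,\d w\le\|Z\|,\qquad\tr(\Phi_wZ)=\tr Z=0.
$$
So $Z$ would be dark for that model, which is impossible. Theorem \ref{thm2}, applied to $\av$, now gives $\|\av^n\rho-\av^n\sigma\|\to0$ for every $\rho$. An invariant state $\rho_*$ exists by Lemma \ref{kb}, and therefore $\av^n\rho\to\rho_*$ for every $\rho$. All hypotheses of Theorem \ref{thm3} are satisfied. \qed

\begin{thebibliography}{99}
\bibitem{ABBP} N.~H.~Amini, T.~Benoist, M.~Bompais, C.~Pellegrini, Asymptotic stability and ergodic properties of quantum trajectories under imperfect measurement. Preprint (2025).
\bibitem{AZ} R.~Atar, O.~Zeitouni, Exponential stability for nonlinear filtering. Ann. Inst. H. Poincar\'e Probab. Statist. 33 (1997).
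\bibitem{BCL} P.~Baxendale, P.~Chigansky, R.~Liptser, Asymptotic stability of the Wonham filter: ergodic and nonergodic signals. SIAM J. Control Optim. 43 (2004).
\bibitem{BBP} T.~Benoist, L.~Bruneau, C.~Pellegrini, Quantum trajectory of the one-atom maser. Preprint (2024).
\bibitem{BFPP} T.~Benoist, M.~Fraas, Y.~Pautrat, C.~Pellegrini, Invariant measure for quantum trajectories. Probab. Theory Related Fields 174 (2019).
\bibitem{Bi} J.~J.~Birch, Approximations for the entropy for functions of Markov chains. Ann. Math. Statist. 33 (1962).
\bibitem{BD} D.~Blackwell, L.~Dubins, Merging of opinions with increasing information. Ann. Math. Statist. 33 (1962).
\bibitem{Br} L.~Bruneau, Mixing properties of the one-atom maser. J. Stat. Phys. 155 (2014).
\bibitem{BJM} L.~Bruneau, A.~Joye, M.~Merkli, Infinite products of random matrices and repeated interaction dynamics. Ann. Inst. H. Poincar\'e Probab. Statist. 46 (2010).
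\bibitem{BJM2} L.~Bruneau, A.~Joye, M.~Merkli, Repeated interactions in open quantum systems. J. Math. Phys. 55 (2014).
\bibitem{BP} L.~Bruneau, C.-A.~Pillet, Thermal relaxation of a QED cavity. J. Stat. Phys. 134 (2009).
\bibitem{CvH} P.~Chigansky, R.~van Handel, A complete solution to Blackwell's unique ergodicity problem for hidden Markov chains. Ann. Appl. Probab. 20 (2010).
\bibitem{DG} P.~Del Moral, A.~Guionnet, On the stability of interacting processes with applications to filtering and genetic algorithms. Ann. Inst. H. Poincar\'e Probab. Statist. 37 (2001).
\bibitem{DFMP} R.~Douc, G.~Fort, E.~Moulines, P.~Priouret, Forgetting the initial distribution for hidden Markov models. Stochastic Process. Appl. 119 (2009).
\bibitem{GV} F.~Girotti, A.~Vitale, Purification of quantum trajectories in infinite dimensions. Preprint (2025).
\bibitem{GL} M.~I.~Gordin, B.~A.~Lif\v sic, The central limit theorem for stationary Markov processes. Soviet Math. Dokl. 19 (1978).
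\bibitem{Ka} T.~Kaijser, A limit theorem for partially observed Markov chains. Ann. Probab. 3 (1975).
\bibitem{KV} M.~L.~Kleptsyna, A.~Yu.~Veretennikov, On discrete time ergodic filters with wrong initial data. Probab. Theory Related Fields 141 (2008).
\bibitem{Ku} H.~Kunita, Asymptotic behavior of the nonlinear filtering errors of Markov processes. J. Multivariate Anal. 1 (1971).
\bibitem{MK} H.~Maassen, B.~K\"ummerer, Purification of quantum trajectories. IMS Lecture Notes Monogr. Ser. 48 (2006).
\bibitem{MT} S.~Meyn, R.~L.~Tweedie, {\it Markov Chains and Stochastic Stability}, 2nd ed. Cambridge University Press (2009).
\bibitem{MS} R.~Movassagh, J.~Schenker, An ergodic theorem for quantum processes with applications to matrix product states. Comm. Math. Phys. 395 (2022).
\bibitem{Pa} L.~Pathirana, Asymptotic replacement for quantum channel products with applications to inhomogeneous matrix product states. arXiv:2605.00157.
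\bibitem{SB} A.~Souissi, A.~Barhoumi, Ergodicity, memory loss, and directional stability on von Neumann algebras. arXiv:2610.37143.
\bibitem{Tr} N.~F.~Travers, Exponential bounds for convergence of entropy rate approximations in hidden Markov models satisfying a path-mergeability condition. Stochastic Process. Appl. 124 (2014).
\bibitem{vH} R.~van Handel, The stability of conditional Markov processes and Markov chains in random environments. Ann. Probab. 37 (2009).
\end{thebibliography}

\end{document}
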